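# A short proof of the leafwise Hodge decomposition for Riemannian foliations of bounded geometry

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof that the leafwise heat flow of a Riemannian foliation of bounded geometry converges in $H^\infty$, and of the resulting leafwise Hodge decomposition, in all bidegrees and with Novikov twists. The leafwise differential commutes exactly with a non-symmetric generalized Laplacian on the ambient manifold. This gives an explicit resolvent formula and a scale-invariant Sobolev bound. The theorem then follows from Cauchy's formula and the Cauchy–Schwarz inequality.

## 1. Introduction

### The theorem

Call a tensor field *$C^\infty$-bounded* if it and each of its covariant derivatives are bounded. Let $(M,g)$ have bounded geometry, that is, positive injectivity radius and $C^\infty$-bounded curvature. Let $\mathcal F$ be a foliation for which $g$ is bundle-like, so that $\mathcal F$ is locally given by Riemannian submersions.

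Let $\mathsf v,\mathsf h$ be the orthogonal projections onto $T\mathcal F$ and $T\mathcal F^\perp$, and let $\nabla$ be the Levi-Civita connection. Put
$$\mathring\nabla_X=\mathsf v\nabla_X\mathsf v+\mathsf h\nabla_X\mathsf h,\qquad S=\nabla-\mathring\nabla .$$
The tensor $S$ is the sum of the two O'Neill tensors. We assume that it is $C^\infty$-bounded.

Every Riemannian foliation of bounded geometry in the sense of [3, Definition 5.1] satisfies these assumptions. The tensor bounds are part of that definition, and its injectivity condition implies that $M$ has positive injectivity radius [2, Remark 8.2 and Proposition 8.6].

Write $\Lambda=\bigwedge T^*M\otimes\mathbb C=\bigoplus\Lambda^{p,q}$, where $p$ is the transverse degree and $q$ the leafwise degree. Let $\theta$ be a closed, complex, $C^\infty$-bounded $1$-form on $M$, for example $\theta=0$. Since $T\mathcal F$ is integrable, the twisted de Rham differential splits as
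$$d_M+\theta\wedge{}=d+a+d_{2,-1},$$
with terms of bidegrees $(0,1)$, $(1,0)$ and $(2,-1)$. Its square is zero, so
$$d^2=0,\qquad da+ad=0. \tag{1}$$

Let $\delta$ be the formal adjoint of $d$, and let $\Delta=d\delta+\delta d$. The operator $\Delta$ is essentially self-adjoint [7], which defines $e^{-t\Delta}$ on $L^2$. For any self-adjoint $T\ge0$, we write $e^{-\infty T}$ for the orthogonal projection onto $\ker T$. Let $H^\infty=\bigcap_m H^m$ be the intersection of the Sobolev spaces of sections of $\Lambda$, with its Fréchet topology.

**Theorem 1.** *With kernels, images and closures taken in $H^\infty$, the following hold.*

**(a)** *The map $(t,f)\mapsto e^{-t\Delta}f$ is continuous from $[0,\infty]\times H^\infty$ to $H^\infty$.*

**(b)** *There is an $L^2$-orthogonal topological direct sum decomposition*
$$H^\infty=\ker\Delta\oplus\overline{\operatorname{im}d}\oplus\overline{\operatorname{im}\delta}.$$

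**(c)** *The projection $e^{-\infty\Delta}$ induces a topological isomorphism $\ker d/\overline{\operatorname{im}d}\cong\ker\Delta$.*

*The same statements hold for leafwise forms, that is, sections of $\Lambda^{0,\bullet}$. On these, $d$ and $\delta$ are the (twisted) derivative and coderivative of the leaves.*

For $\theta=0$ this is the main theorem of [3]: Theorems 7.3 and 7.5, with Corollaries 7.4 and 7.6. Its Novikov extension [3, §11] is the case where $\theta$ is a complex multiple of a real form of bidegree $(0,1)$.

### Previous work

For closed $M$ and $\theta=0$, the theorem was proved by Álvarez López and Kordyukov [1], settling a conjecture of Álvarez López and Tondeur [5]. Sanguiao [13] adapted their proof to bounded geometry. Álvarez López, Kordyukov and Leichtnam [3] revisited this adaptation and added the Novikov twist, for use in their trace formula [4].

The decomposition can fail for non-Riemannian foliations [8]. For the related question of transverse smoothness of harmonic projections on foliation groupoids, see [6].

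The proofs of Theorem 1 known to me all follow [1], and have three parts.

1. Energy estimates for the leafwise wave equation give Roe's functional calculus [11], which controls the heat flow at finite times.
2. The anticommutators of $a+a^\dagger$ with the leafwise operators are computed in terms of an auxiliary tensor. Here $\dagger$ denotes the formal adjoint.
3. Six assertions are proved by simultaneous induction on the Sobolev order [1, §2]: three heat estimates, strong convergence, and two splitting statements. The induction uses Duhamel formulas with singular time integrals. Convergence requires a further correction of $a+a^\dagger$, built from the Hodge projections of the preceding step.

The paper [3] carries out the first two parts and refers to [1] for the third.

### What is new

The statement of Theorem 1 is known, apart from the slightly more general twist. The contribution is a proof that uses none of the three parts above. It rests on the following criterion, whose terms are defined in §2.

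**Theorem 2.** *Let $d$ be a uniform first-order operator on a Hermitian bundle of bounded geometry over $M$, with $d^2=0$. Suppose that $d$ commutes with a generalized Laplacian $L$, not necessarily symmetric. Then* (a)–(c) *hold for $d$, $\delta=d^\dagger$ and $\Delta=d\delta+\delta d$.*

Section 3 writes down such an $L$ for a Riemannian foliation. Giving up the symmetry of $L$ is what makes exact commutation possible. The analysis then reduces to the single formula (6), which treats each Sobolev order directly and gives regularity and the estimate together. Uniformity in time is automatic, because the relation $dL=Ld$ is unchanged when $d$ is replaced by $\sqrt t\,d$.

Three ideas are borrowed. Obtaining transverse regularity from commutation relations is the idea of [1]. The transverse star operator, and the codifferential built from it, are classical; see [9, 5]. Conjugation by an isomorphism $H^m\to L^2$ is in the spirit of Kato [10].

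## 2. Conventions and standard facts

Let $E\to M$ be a Hermitian bundle of bounded geometry, meaning that it carries a unitary connection with $C^\infty$-bounded curvature. For Theorem 1 we need only $\Lambda$ and $\Lambda\oplus\Lambda$, with the Levi-Civita connection. We write $\|\cdot\|$ for the $L^2$ norm and its operator norm. The space $H^m$ is the completion of $C_c^\infty(M;E)$ in the norm $\sum_{j\le m}\|\nabla^ju\|$.

A differential operator is *uniform of order $\le r$* if it has the form $\sum_{j\le r}c_j\nabla^j$ with $C^\infty$-bounded coefficients. It then maps $H^{m+r}$ boundedly to $H^m$. Uniform operators are closed under composition and formal adjoints. If the symbol of order $r$ vanishes, the operator is uniform of order $\le r-1$.

A *generalized Laplacian* is a uniform second-order operator with principal symbol $|\xi|^2\operatorname{id}$. Its formal adjoint is again a generalized Laplacian.

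We use elliptic theory only for the ordinary connection Laplacian, in the following standard form; see [14, Chapter 1 and Appendix 1] and [12, §2].

> The operator $1+\nabla^\dagger\nabla$ is essentially self-adjoint on $C_c^\infty$. If $N\ge1$ is the square root of its closure, then $H^m=\operatorname{dom}N^m$, and $\|u\|_m:=\|N^mu\|$ is an equivalent norm on $H^m$.

We use these norms from now on. The Cauchy–Schwarz inequality gives
$$\|u\|_m^2\le\|u\|\,\|u\|_{2m}. \tag{2}$$

## 3. A Laplacian that commutes with $d$

**Lemma 3.** *In the setting of Theorem 1, $d$ is uniform and commutes with a generalized Laplacian.*

*Proof.* Let $\pi:U\to\Sigma$ be a Riemannian submersion defining $\mathcal F$ on an open set $U$, with $\Sigma$ an oriented coordinate domain. Let $\star$ be the Hodge star of the oriented Euclidean bundle $(T\mathcal F^\perp)^*|_U$. Define a unitary bundle automorphism $J$ of $\Lambda|_U$ by
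$$J(\alpha\wedge\beta)=\alpha\wedge\star\beta\qquad(\alpha\in\Lambda^{0,q},\ \beta\in\Lambda^{p,0}).$$
Put
$$b=(-1)^pJ^{-1}aJ\ \text{ on }\Lambda^{p,\bullet},\qquad\qquad L=\Delta+ab+ba.$$
Reversing the orientation changes $J$ to $-J$, so $b$ and $L$ are globally defined.

*Commutation.* Every form on $U$ is a sum of forms $\alpha\wedge\pi^*\beta$, with $\alpha$ a section of $\Lambda^{0,\bullet}$ and $\beta$ a form on $\Sigma$. Since $d_M\pi^*\beta$ has leafwise degree zero, the Leibniz rule gives
$$d(\alpha\wedge\pi^*\beta)=d\alpha\wedge\pi^*\beta.$$
Since $\pi$ is a Riemannian submersion, $\star\pi^*\beta=\pi^*\star_\Sigma\beta$. Hence $Jd=dJ$.

By (1), and because $d$ preserves $p$, both $a$ and $b$ anticommute with $d$. So $ab+ba$ commutes with $d$. The operator $\Delta$ also commutes with $d$, since $d^2=0$. Thus $Ld=dL$.

*Symbol.* Split a real covector as $\xi=\xi'+\xi''$, of bidegrees $(1,0)$ and $(0,1)$. Let $\varepsilon$ and $\iota$ denote exterior and interior multiplication. On $\Lambda^{p,0}$ we have the usual identity
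$$\star^{-1}\varepsilon(\xi')\,\star=(-1)^{p-1}\iota(\xi').$$
Both $\varepsilon(\xi')$ and $\iota(\xi')$ pass a factor $\alpha\in\Lambda^{0,q}$ with the same sign $(-1)^q$. The principal symbols of $d,\delta,a,b$ are therefore, respectively,
$$i\varepsilon(\xi''),\qquad -i\iota(\xi''),\qquad i\varepsilon(\xi'),\qquad -i\iota(\xi').$$
Since $\varepsilon(\eta)\iota(\eta)+\iota(\eta)\varepsilon(\eta)=|\eta|^2$, the symbol of $L$ is $|\xi''|^2+|\xi'|^2=|\xi|^2$.

*Uniformity.* The connection $\mathring\nabla$ is metric and preserves $T\mathcal F$ and $T\mathcal F^\perp$. So the bidegree projections and the local maps $J^{\pm1}$ are $\mathring\nabla$-parallel. Any one of them, say $\Phi$, has pointwise operator norm at most $1$ and satisfies $\nabla_X\Phi=[S_X,\Phi]$, where $S_X$ acts on $\Lambda$ as a derivation.

Differentiating this equation repeatedly bounds each $\nabla^j\Phi$ in terms of the bounds on $S$, independently of $U$. Since $d_M+\theta\wedge{}$ is uniform, so are $d$, $a$, $b$, $\delta$ and $L$. ∎

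## 4. The resolvent and the heat flow

In this section $L$ is a generalized Laplacian on $E$, and $A$ is a self-adjoint operator in $L^2(M;E)$ that extends a uniform first-order operator on $C_c^\infty$. Since $A$ is closed, its domain contains $H^1$. We assume
$$AL=L^\dagger A\quad\text{on }C_c^\infty. \tag{3}$$

**Lemma 4.** *For even $m\ge2$ and $z\notin\mathbb R$, the resolvent $(z-A)^{-1}$ preserves $H^m$, and*
$$\|(z-A)^{-1}f\|_m\le C\,\frac{|z|^m}{|\operatorname{Im}z|^{m+1}}\,\|f\|_m. \tag{4}$$
*The constant $C$ depends on $L$ and $m$, but not on $A$ or $z$.*

*Proof.* Write $L^{m/2}=N^m+B$, where $B$ is uniform of order $\le m-1$. Let $c\ge1$ bound the norms of $B$ and $B^\dagger$ as maps $H^{m-1}\to L^2$. Set
$$\lambda=\frac{8c|z|}{|\operatorname{Im}z|},\qquad Q=L^{m/2}+\lambda^m,\qquad G=(N^m+\lambda^m)^{-1}.$$
By (3), $AQ=Q^\dagger A$ on $C_c^\infty$.

For $x\ge0$ we have $x^{m-1}/(x^m+\lambda^m)\le1/\lambda$. By the spectral theorem for $N$, both $\|BG\|$ and $\|B^\dagger G\|$ are therefore at most $c/\lambda\le1/8$. Hence
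$$Q=(1+BG)(N^m+\lambda^m):H^m\to L^2$$
is an isomorphism whose inverse has norm at most $2$. The operator $W=Q^\dagger Q^{-1}$ on $L^2$ satisfies
$$\|W-1\|=\|(B^\dagger-B)G(1+BG)^{-1}\|\le\frac{4c}{\lambda}=\frac{|\operatorname{Im}z|}{2|z|}.$$
Since $\|(z-A)^{-1}\|\le1/|\operatorname{Im}z|$, a Neumann series shows that $zW-A=(z-A)+z(W-1)$ maps $\operatorname{dom}A$ bijectively onto $L^2$, with
$$\|(zW-A)^{-1}\|\le 2/|\operatorname{Im}z|. \tag{5}$$

We claim that, for $f\in H^m$,
$$\boxed{\ (z-A)^{-1}f=Q^{-1}(zW-A)^{-1}Q^\dagger f.\ } \tag{6}$$
Let $u$ be the right-hand side. Then $u\in H^m\subset\operatorname{dom}A$. Also $Qu\in\operatorname{dom}A$, and
$$zQ^\dagger u-AQu=Q^\dagger f. \tag{7}$$
For $\varphi\in C_c^\infty$,
$$\langle AQu,\varphi\rangle=\langle u,Q^\dagger A\varphi\rangle=\langle u,AQ\varphi\rangle=\langle Au,Q\varphi\rangle .$$
Pairing (7) with $\varphi$ thus gives $\langle zu-Au-f,\,Q\varphi\rangle=0$. The space $QC_c^\infty$ is dense in $L^2$, because $C_c^\infty$ is dense in $H^m$. So $(z-A)u=f$, which proves (6).

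Finally, $\|Q^\dagger f\|\le(1+c+\lambda^m)\|f\|_m\le2\lambda^m\|f\|_m$. With (5), this gives $\|u\|_m\le8\lambda^m|\operatorname{Im}z|^{-1}\|f\|_m$, which is (4). ∎

**Lemma 5.** *The map $(t,f)\mapsto e^{-tA^2}f$ is continuous from $[0,\infty]\times H^\infty$ to $H^\infty$.*

*Proof.* Let $\Gamma$ be the positively oriented boundary of the strip $|\operatorname{Im}z|<1$. Cauchy's formula and the spectral theorem give
$$e^{-tA^2}=\frac1{2\pi i}\int_\Gamma e^{-z^2}\,(z-\sqrt t\,A)^{-1}\,dz\qquad(0<t<\infty).$$
The operator $\sqrt t\,A$ satisfies (3) with the same $L$. By Lemma 4, for even $m$ the integrand has norm at most $C|z|^m|e^{-z^2}|$ as an operator on $H^m$. It is continuous in that norm by the resolvent identity. Therefore
$$\|e^{-tA^2}f\|_m\le C_m\|f\|_m\qquad(0\le t<\infty), \tag{8}$$
with $C_m$ independent of $t$.

Fix $f\in H^\infty$ and put $f_t=e^{-tA^2}f$. By the spectral theorem, $t\mapsto f_t$ is continuous from $[0,\infty]$ to $L^2$. For finite $s$ and $t$, (2) and (8) give
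$$\|f_t-f_s\|_m^2\le2C_{2m}\|f\|_{2m}\,\|f_t-f_s\|.$$
So in every $H^m$ the path $f_t$ is continuous on $[0,\infty)$ and Cauchy as $t\to\infty$. Its limit must be its $L^2$ limit $f_\infty$.

Thus $t\mapsto f_t$ is continuous from $[0,\infty]$ to $H^\infty$, and (8) also holds at $t=\infty$. Continuity in $t$ and the uniform bound (8) together give joint continuity. ∎

## 5. Proofs of the theorems

*Proof of Theorem 2.* Let $\bar d$ be the closure of $d|_{C_c^\infty}$, and let $\bar d^{\,*}$ be its Hilbert space adjoint. On $H^1$ these agree with $d$ and $\delta$. On $E\oplus E$ consider
$$A=\begin{pmatrix}0&\bar d^{\,*}\\ \bar d&0\end{pmatrix},\qquad \mathbf L=\begin{pmatrix}L&0\\0&L^\dagger\end{pmatrix}.$$
Then $A$ is self-adjoint and $\mathbf L$ is a generalized Laplacian. The relation $dL=Ld$ and its adjoint $L^\dagger\delta=\delta L^\dagger$ give, on $C_c^\infty$,
$$A\mathbf L=\begin{pmatrix}0&\delta L^\dagger\\ dL&0\end{pmatrix}=\begin{pmatrix}0&L^\dagger\delta\\ Ld&0\end{pmatrix}=\mathbf L^\dagger A .$$
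So Lemma 5 applies. Since $A^2=\bar d^{\,*}\bar d\oplus\bar d\bar d^{\,*}$, both
$$X_t=e^{-t\bar d^{\,*}\bar d}\qquad\text{and}\qquad Y_t=e^{-t\bar d\bar d^{\,*}}$$
define continuous maps $[0,\infty]\times H^\infty\to H^\infty$.

For $f\in H^\infty$ and $t<\infty$, integrating their heat equations gives
$$f-X_tf=\delta\int_0^t dX_sf\,ds,\qquad f-Y_tf=d\int_0^t\delta Y_sf\,ds. \tag{9}$$
The integrands are continuous with values in $H^\infty$, so the integrals lie in $H^\infty$.

**(a)** Put $u_t=X_tf+Y_tf-f$. By (9) and $d^2=\delta^2=0$, we have $du_t=dX_tf$ and $\delta u_t=\delta Y_tf$. Hence
$$\partial_tu_t=-\delta dX_tf-d\delta Y_tf=-\Delta u_t,\qquad u_0=f.$$
Since $u_t\in H^\infty\subset\operatorname{dom}\Delta$ and $\Delta\ge0$, the function $\|u_t-e^{-t\Delta}f\|^2$ is nonincreasing, and hence zero. Thus
$$e^{-t\Delta}=X_t+Y_t-1\quad\text{on }H^\infty. \tag{10}$$
Taking $L^2$ limits extends (10) to $t=\infty$. This proves (a).

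**(b)** At $t=\infty$, (10) reads
$$f=e^{-\infty\Delta}f+(f-Y_\infty f)+(f-X_\infty f).$$
Each term lies in $H^\infty$ and depends continuously on $f$. The first lies in $\ker\Delta$. Letting $t\to\infty$ in (9) shows that the second lies in $\overline{\operatorname{im}d}$ and the third in $\overline{\operatorname{im}\delta}$.

On $H^\infty$ we have $\langle\Delta h,h\rangle=\|dh\|^2+\|\delta h\|^2$, so $\ker\Delta=\ker d\cap\ker\delta$. Together with $d^2=0$, this shows that the three subspaces are mutually orthogonal. The sum is therefore direct, with continuous projections.

**(c)** The space $\ker d$ contains the first two summands in (b) and is orthogonal to the third. So $\ker d=\ker\Delta\oplus\overline{\operatorname{im}d}$ topologically, which gives (c). ∎

*Proof of Theorem 1.* Lemma 3 and Theorem 2 give (a)–(c) on $\Lambda$.

The orthogonal projection onto $\Lambda^{0,\bullet}$ is uniform. It commutes with $d$ and $\delta$, and hence with $e^{-t\Delta}$. So (a)–(c) restrict to leafwise forms.

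On these forms $d$ is the twisted derivative of the leaves. For a Riemannian submersion, the volume density is the product of the fibre density and the base density. By Fubini's theorem, the formal adjoint of $d$ on $M$ is therefore its formal adjoint on the leaves. ∎

## 6. A by-product: the functional calculus

The earlier proof starts from the functional calculus of $D=d+\delta$ on Sobolev spaces [3, Proposition 7.2], which [3] also uses in its applications to foliated flows. We did not need it, but it follows from Lemma 4, with a bound that is uniform under rescaling.

**Corollary 6.** *In the setting of Theorem 2, let $\psi$ be holomorphic near the strip $|\operatorname{Im}z|\le1$ and rapidly decreasing in it. Then, for even $m\ge 2$,*
$$\sup_{s>0}\|\psi(sD)\|_{H^m\to H^m}\le C'_m\int_\Gamma|\psi(z)|\,|z|^m\,|dz| .$$

*Proof.* Take $A$ as in §5, $f\in H^\infty$ and $z\notin\mathbb R$. By Lemma 4, $(u,v)=(z-sA)^{-1}(f,f)$ lies in $H^\infty$. It satisfies
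$$zu-s\,\delta v=f,\qquad zv-s\,du=f.$$
Put $w=u+v-f/z$. These equations give $dw=du$ and $\delta w=\delta v$, so $(z-sD)w=f$. In particular $z-sD$ has dense range, so $D$ is essentially self-adjoint.

Since $1/|z|\le|z|^m/|\operatorname{Im}z|^{m+1}$, the resolvent $(z-sD)^{-1}$ satisfies (4) with a constant independent of $s$. Apply Cauchy's formula on $\Gamma$, as in Lemma 5. ∎

## References

1. J. A. Álvarez López and Y. A. Kordyukov, *Long time behavior of leafwise heat flow for Riemannian foliations*, Compositio Math. 125 (2001), 129–153; arXiv:dg-ga/9612010.
2. J. A. Álvarez López, Y. A. Kordyukov and E. Leichtnam, *Riemannian foliations of bounded geometry*, Math. Nachr. 287 (2014), 1589–1608; arXiv:1308.0637. The injectivity condition is corrected in [3, §5].
3. J. A. Álvarez López, Y. A. Kordyukov and E. Leichtnam, *Analysis on Riemannian foliations of bounded geometry*, arXiv:1905.12912.
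4. J. A. Álvarez López, Y. A. Kordyukov and E. Leichtnam, *A trace formula for foliated flows*, arXiv:2402.06671.
5. J. A. Álvarez López and P. Tondeur, *Hodge decomposition along the leaves of a Riemannian foliation*, J. Funct. Anal. 99 (1991), 443–458.
6. M.-T. Benameur and J. L. Heitsch, *The twisted higher harmonic signature for foliations*, arXiv:0711.0352.
7. P. R. Chernoff, *Essential self-adjointness of powers of generators of hyperbolic equations*, J. Funct. Anal. 12 (1973), 401–414.
8. C. Deninger and W. Singhof, *A counterexample to smooth leafwise Hodge decomposition for general foliations and to a type of dynamical trace formulas*, Ann. Inst. Fourier 51 (2001), 209–219.
9. F. W. Kamber and P. Tondeur, *De Rham–Hodge theory for Riemannian foliations*, Math. Ann. 277 (1987), 415–431.
10. T. Kato, *Linear evolution equations of "hyperbolic" type*, J. Fac. Sci. Univ. Tokyo Sect. I 17 (1970), 241–258.
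11. J. Roe, *Finite propagation speed and Connes' foliation algebra*, Math. Proc. Cambridge Philos. Soc. 102 (1987), 459–466.
12. J. Roe, *An index theorem on open manifolds. I*, J. Differential Geom. 27 (1988), 87–113.
13. L. Sanguiao, *$L^2$-invariants of Riemannian foliations*, Ann. Global Anal. Geom. 33 (2008), 271–292.
14. M. A. Shubin, *Spectral theory of elliptic operators on non-compact manifolds*, Astérisque 207 (1992), 35–108.
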